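\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\bfa}{{\mathbf{a}}}
\newcommand{\bfn}{{\mathbf{n}}}
\newcommand{\bft}{{\mathbf{t}}}
\newcommand{\bff}{{\mathbf{f}}}
\newcommand{\bfg}{{\mathbf{g}}}
\newcommand{\bfo}{{\mathbf{1}}}
\newcommand{\bfz}{{\mathbf{0}}}

\title[Regularity of representations of product categories]{A short proof of the finiteness of regularity for representations of product categories}
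\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li proved that a representation of a product of $m$ categories with suitable shift functors has finite Castelnuovo-Mumford regularity exactly when it is presented in finite degrees. We give a short proof, which consists of chasing one exact sequence. It shows that the regularity is at most $d+mr(r+1)/2$ when the generators have degree $\leqslant d$ and the relations have degree $\leqslant r$. For $\FI^m$ we also obtain the bound $d+m(d+r)$.
\end{abstract}

\maketitle

\section{Introduction}

Representations of infinite categories that arise in topology are often not finitely generated. One then measures them by the degrees of their generators and relations, and a basic question is whether these degrees control those of all higher syzygies. For the category $\FI$ of finite sets and injections, Church and Ellenberg \cite[Theorem A]{CE} showed that they do: an $\FI$-module presented in finite degrees has finite Castelnuovo-Mumford regularity. Gan and Li \cite[Theorem 1.1]{GL} extended this to $\FI^m$ and to other finite products of categories with shift functors. The purpose of this paper is to give a short self-contained proof of their theorem, in its full generality and with an explicit bound.

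\begin{theorem} \label{main}
Suppose that $\C=\C_1\times\cdots\times\C_m$ satisfies the conditions of Subsections \ref{categories} and \ref{assumptions}, and let $V$ be a $\C$-module over any commutative ring. Then $\reg(V)$ is finite if and only if $V$ is presented in finite degrees. More precisely, if $V$ is generated in degree $\leqslant d$ and related in degree $\leqslant r$, where $d,r\in\N$, then
\[ \reg(V)\leqslant d+m\,\frac{r(r+1)}{2}. \]
\end{theorem}

The proof in \cite{CE} rests on a combinatorial analysis of injections. The later proofs for $\FI$ in \cite{Li, Gan, Ch} use an induction on the generation degree which alternates between bounding torsion and bounding regularity, each bound being needed for the next. Gan and Li carry out such an induction for product categories. To handle torsion in several directions, they attach to $V$ a tree of quotient modules, show by a numerical invariant that the tree is finite, and pass finiteness of regularity up through it. This gives no bound. For $\FI^m$, Gan and Ta \cite{GT} found a second proof, which combines the theorem of Church and Ellenberg with spectral sequences in a nested induction on $m$ and $d$. Their bound is defined recursively, and already for $m=2$ it grows exponentially in $d$.

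Our strategy is the following. Let $K_iV$ and $D_iV$ be the kernel and cokernel of the natural map from $V$ to its $i$-th shift, and let $L_s^{\bfn}$ be the $s$-th left derived functor of $D_1^{n_1}\cdots D_m^{n_m}$. The value of $L^{\bfn}_sV$ at the object $\bfz$ is the homology group $H_s(V)_{\bfn}$, and there is an exact sequence
\[ 0\to D_iL_s^{\bfn}V\to L_s^{\bfn+\bfo_i}V\to K_iL_{s-1}^{\bfn}V\to 0. \]
We use it twice. First, it bounds the torsion of $V$: far enough out in the $i$-th direction, the structure maps of $L_1^{b\bfo_i}V$ are both surjective and nilpotent, so this module vanishes there. Second, it lets us move from the object $\bfz$ into the region without torsion, where the higher derived functors are zero.

The key point is that the first step needs no information about regularity. This removes the alternating induction, and with it the tree, the induction on $m$ and the spectral sequences.

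The tools are not new. For $\FI$, the derived functors of the iterated cokernel functor and the exact sequence above go back to \cite[Section 4]{CE}; see also \cite{B}. Lemma \ref{basic}(2) is an iterated form of an identity used by Church \cite{Ch} for $\FI$ and by Gan and Ta \cite{GT} for $\FI^m$. The second step of Proposition \ref{descent} is similar to Gan's comparison of the regularity of an $\FI$-module with that of its shift \cite[Proposition 15]{Gan}. What we have not seen elsewhere is the nilpotence argument of Lemma \ref{torsion}, and the resulting bounds.

Section \ref{preliminaries} fixes the setting, and Section \ref{shift} constructs the exact sequence. Theorem \ref{main} is proved in Section \ref{proof}, using nothing beyond elementary homological algebra. Section \ref{consequences} gives two consequences, one of which is a linear bound for $\FI^m$.

\section{Preliminaries} \label{preliminaries}

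\subsection{Notations}
Let $k$ be a commutative ring with identity, and let $\N=\{0,1,2,\ldots\}$. For $\bfn\in\N^m$ we call $|\bfn|=n_1+\cdots+n_m$ the \emph{rank} of $\bfn$. We write $\bfo_1,\ldots,\bfo_m$ for the standard basis vectors and $\bfz$ for the zero vector.

\subsection{The categories} \label{categories}
We work with a product $\C=\C_1\times\cdots\times\C_m$ in which every factor has object set $\N$ and the following properties:
\begin{itemize}
\item there is a morphism $a\to n$ exactly when $a\leqslant n$;
\item $\C_i(n,n)$ is a group, and it acts transitively on $\C_i(a,n)$ for all $a<n$.
\end{itemize}
These are the conditions of \cite[Subsection 2.2]{GL}. The further requirement there, that a morphism factor through each intermediate object, follows from transitivity.

\subsection{$\C$-modules}
A \emph{$\C$-module} is a functor $V$ from $\C$ to $k$-modules, and $V_{\bfn}$ denotes its value at $\bfn$. The modules $M(\bfn)=k\C(\bfn,-)$ are projective, and every module is a quotient of a direct sum of them.

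\begin{definition}
A $\C$-module $V$ is \emph{generated in degree $\leqslant d$} if it is a quotient of a direct sum of modules $M(\bfn)$ with $|\bfn|\leqslant d$. For $d<0$ this means $V=0$. We say that $V$ is \emph{generated in degree $\leqslant d$ and related in degree $\leqslant r$} if there is an exact sequence $P_1\to P_0\to V\to 0$ with $P_0$ and $P_1$ projective and generated in degrees $\leqslant d$ and $\leqslant r$ respectively. If this holds for some $d,r\in\N$, then $V$ is \emph{presented in finite degrees}.
\end{definition}

\subsection{Homology groups of $\C$-modules}
Let $H_0(V)_{\bfn}$ be the quotient of $V_{\bfn}$ by the images of all morphisms from objects of smaller rank. This defines a right exact functor $H_0$ on $\C$-modules, with left derived functors $H_s$. Let $\hd_s(V)$ be the supremum of the ranks of the objects at which $H_s(V)$ is nonzero, or $-1$ if $H_s(V)=0$. The \emph{Castelnuovo-Mumford regularity} of $V$ is
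\[ \reg(V)=\sup_{s\geqslant 0}\,(\hd_s(V)-s). \]

By induction on rank, $V$ is generated in degree $\leqslant d$ if and only if $\hd_0(V)\leqslant d$. An exact sequence $0\to W\to P\to V\to 0$ with $P$ projective gives an exact sequence $0\to H_1(V)\to H_0(W)\to H_0(P)$. Hence $V$ is presented in finite degrees if and only if $\hd_0(V)$ and $\hd_1(V)$ are finite, in agreement with \cite{GL}.

\section{Shift functors} \label{shift}

\subsection{Assumptions and definitions} \label{assumptions}
Write $M_i(n)=k\C_i(n,-)$. As in \cite[Subsection 3.1]{GL}, we require of each factor $\C_i$ that:
\begin{itemize}
\item[(i)] it has a faithful endofunctor $\psi_i$ with $\psi_i(n)=n+1$;
\item[(ii)] there is a natural transformation $\varepsilon_i$ from the identity functor to $\psi_i$;
\item[(iii)] for each $n$, the induced map $M_i(n)\to M_i(n)\circ\psi_i$ is injective, and its cokernel is projective and generated in degree $\leqslant n-1$.
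\end{itemize}
A skeleton of $\FI$ is an example, by \cite[Proposition 2.12]{CEFN}.

Letting $\psi_i$ and $\varepsilon_i$ act on the $i$-th factor only, we get an endofunctor $\rho_i$ of $\C$ and morphisms $\varepsilon_{i,\bfa}:\bfa\to\bfa+\bfo_i$. The \emph{$i$-th shift} of a $\C$-module $V$ is $\Sigma_iV=V\circ\rho_i$, so that $(\Sigma_iV)_{\bfa}=V_{\bfa+\bfo_i}$. The morphisms $\varepsilon_{i,\bfa}$ define a natural map $V\to\Sigma_iV$, with kernel $K_iV$ and cokernel $D_iV$. The functor $\Sigma_i$ is exact, so $D_i$ is right exact.

For $i\neq j$, both $D_iD_jV$ and $D_jD_iV$ are the quotient of $\Sigma_i\Sigma_jV=\Sigma_j\Sigma_iV$ by the images of $\Sigma_iV$ and $\Sigma_jV$. Thus the functors
\[ D^{\bfn}=D_1^{n_1}\cdots D_m^{n_m} \qquad (\bfn\in\N^m) \]
satisfy $D_iD^{\bfn}\cong D^{\bfn+\bfo_i}$.

\begin{lemma} \label{basic}
Let $V$ be a $\C$-module.
\begin{enumerate}
\item If $V$ is projective, then $K_iV=0$ and $D_iV$ is projective. If $V$ is generated in degree $\leqslant d$, then $D_iV$ is generated in degree $\leqslant d-1$.
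\item There is an isomorphism $(D^{\bfn}V)_{\bfz}\cong H_0(V)_{\bfn}$, natural in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $M(\bfn)$ is the outer tensor product of the modules $M_j(n_j)$. The map $M(\bfn)\to\Sigma_iM(\bfn)$ is the split injection of (iii) tensored with the other factors. It is therefore injective, and its cokernel is a summand of a direct sum of modules $M(\bft)$ with $|\bft|<|\bfn|$. The claims follow, since $K_i$ and $D_i$ commute with direct sums and $D_i$ is right exact.

(2) Let $U\subseteq V$ be generated by the values of $V$ in ranks $<|\bfn|$. Then $D^{\bfn}U=0$ by (1), so $D^{\bfn}V\cong D^{\bfn}(V/U)$. If a module $X$ vanishes in ranks $<e$, then $D_iX$ vanishes in ranks $<e-1$, and $(D_iX)_{\bfa}=X_{\bfa+\bfo_i}$ for $|\bfa|=e-1$. Applying this $|\bfn|$ times, we get $(D^{\bfn}(V/U))_{\bfz}=(V/U)_{\bfn}=H_0(V)_{\bfn}$.
\end{proof}

\subsection{The derived functors}
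Take a projective resolution $P_\bullet\to V$, and let $L_s^{\bfn}V$ be the $s$-th homology of the complex $D^{\bfn}P_\bullet$. These are the left derived functors of $D^{\bfn}$. In particular, $L_0^{\bfn}V=D^{\bfn}V$, $L_{-1}^{\bfn}V=0$, and $L_s^{\bfz}V=0$ for $s\geqslant 1$. Lemma \ref{basic}(2), applied to $P_\bullet$, gives
\begin{equation} \label{origin}
H_s(V)_{\bfn}\cong (L_s^{\bfn}V)_{\bfz}.
\end{equation}
By Lemma \ref{basic}(1) the terms of $D^{\bfn}P_\bullet$ are projective, and so
\[ 0\to D^{\bfn}P_\bullet\to\Sigma_iD^{\bfn}P_\bullet\to D^{\bfn+\bfo_i}P_\bullet\to 0 \]
is exact. On homology, the first map induces the natural map $L_s^{\bfn}V\to\Sigma_iL_s^{\bfn}V$. The long exact sequence therefore breaks into short exact sequences
\begin{equation} \label{key}
0\to D_iL_s^{\bfn}V\to L_s^{\bfn+\bfo_i}V\to K_iL_{s-1}^{\bfn}V\to 0.
\end{equation}

\section{A proof of the main theorem} \label{proof}

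We first bound torsion in terms of the relation degree.

\begin{lemma} \label{torsion}
Let $V$ be generated in degree $\leqslant d$ and related in degree $\leqslant r$. Then $(K_iV)_{\bfa}=0$ whenever $a_i\geqslant r(r+1)/2$.
\end{lemma}

\begin{proof}
Put $E^b=L_1^{b\bfo_i}V$ for $b\in\N$. For $s=1$, the sequence \eqref{key} reads
\begin{equation} \label{first}
0\to D_iE^b\to E^{b+1}\to K_iD_i^bV\to 0.
\end{equation}
Since $E^0=0$, we have $E^1\cong K_iV$. We may choose $P_1$ generated in degree $\leqslant r$. Then $D_i^{r+1}P_1=0$, and hence $E^{r+1}=0$.

\textbf{Step 1:} \emph{Every morphism of the form $\bfa\to\bfa+b\bfo_i$ acts as zero on $E^b$.}

This is clear for $b=0$. If it holds for $E^b$, then the same morphisms act as zero on $\Sigma_iE^b$, because $\rho_i$ preserves their form, and hence on the quotient $D_iE^b$. By transitivity, any $\bff:\bfa\to\bfa+(b+1)\bfo_i$ can be written as $\bfg\circ\varepsilon_{i,\bfa}$. The morphism $\varepsilon_{i,\bfa}$ acts as zero on the last term of \eqref{first}, so it maps $E^{b+1}_{\bfa}$ into $(D_iE^b)_{\bfa+\bfo_i}$. This group is killed by $\bfg$. Thus $\bff$ acts as zero on $E^{b+1}$.

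\textbf{Step 2:} \emph{If $E^{b+1}_{\bfa}=0$ whenever $a_i\geqslant c$, where $c\in\N$, then $E^b_{\bfa}=0$ whenever $a_i\geqslant c+b$.}

By \eqref{first}, $(D_iE^b)_{\bfa}=0$ for $a_i\geqslant c$. In other words, $\varepsilon_{i,\bfa}:E^b_{\bfa}\to E^b_{\bfa+\bfo_i}$ is surjective for $a_i\geqslant c$. So for $a_i\geqslant c+b$, the composite $E^b_{\bfa-b\bfo_i}\to E^b_{\bfa}$ of $b$ such maps is surjective. It is also zero, by Step 1.

Now start from $E^{r+1}=0$ and apply Step 2 for $b=r,r-1,\ldots,1$. We find that $E^1_{\bfa}=0$ whenever $a_i\geqslant r+(r-1)+\cdots+1$.
\end{proof}

Next we turn a bound on torsion into a bound on regularity.

\begin{proposition} \label{descent}
Let $d,N\in\N$, and let $V$ be generated in degree $\leqslant d$. Suppose that $(K_iD^{\bfn}V)_{\bfa}=0$ for all $i$, all $\bfn$, and all $\bfa$ with $a_i\geqslant N$. Then $\reg(V)\leqslant d+mN$.
\end{proposition}

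\begin{proof}
If $n_i>0$, then \eqref{key} gives an exact sequence
\begin{equation} \label{three}
(L_s^{\bfn-\bfo_i}V)_{\bfa+\bfo_i}\to (L_s^{\bfn}V)_{\bfa}\to (K_iL_{s-1}^{\bfn-\bfo_i}V)_{\bfa},
\end{equation}
whose last term is contained in $(L_{s-1}^{\bfn-\bfo_i}V)_{\bfa}$. Both steps below are inductions on $|\bfn|$, for all $s$ and $\bfa$ at once.

\textbf{Step 1:} \emph{If $s\geqslant 1$ and $a_i\geqslant N$ for every $i$ with $n_i>0$, then $(L_s^{\bfn}V)_{\bfa}=0$.}

This is clear for $\bfn=\bfz$. Otherwise choose $i$ with $n_i>0$. The first term of \eqref{three} vanishes by induction. The last term vanishes by induction if $s\geqslant 2$, and by hypothesis if $s=1$.

\textbf{Step 2:} \emph{If $\bfa\in\{0,\ldots,N\}^m$ and $|\bfn|+|\bfa|>s+d+mN$, then $(L_s^{\bfn}V)_{\bfa}=0$.}

Suppose first that $a_i=N$ for every $i$ with $n_i>0$. For $s\geqslant 1$, Step 1 applies. For $s=0$, the inequality forces $|\bfn|>d$, so $L_0^{\bfn}V=D^{\bfn}V=0$. In the remaining case, choose $i$ with $n_i>0$ and $a_i<N$. The triples $(s,\bfn-\bfo_i,\bfa+\bfo_i)$ and $(s-1,\bfn-\bfo_i,\bfa)$ satisfy the same conditions as $(s,\bfn,\bfa)$. So both outer terms of \eqref{three} vanish by induction, the last one trivially if $s=0$.

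Taking $\bfa=\bfz$ in Step 2 and using \eqref{origin}, we get $H_s(V)_{\bfn}=0$ for $|\bfn|>s+d+mN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\reg(V)$ is finite, then so are $\hd_0(V)$ and $\hd_1(V)$, and $V$ is presented in finite degrees. Conversely, let $V$ be generated in degree $\leqslant d$ and related in degree $\leqslant r$. By Lemma \ref{basic}(1) and right exactness, the same is true of every $D^{\bfn}V$. Lemma \ref{torsion}, applied to these modules, shows that the hypothesis of Proposition \ref{descent} holds with $N=r(r+1)/2$.
\end{proof}

\section{A few consequences} \label{consequences}

\subsection{Category of modules presented in finite degrees}
We recover \cite[Corollary 5.1]{GL} by the argument given there.

\begin{corollary}
The $\C$-modules presented in finite degrees form an abelian category.
\end{corollary}

\begin{proof}
Let $\alpha:U\to V$ be a map between such modules. Adding generators of $\im\alpha$ to the relations of $V$ presents $\coker\alpha$ in finite degrees. So $U$, $V$ and $\coker\alpha$ have finite regularity by Theorem \ref{main}. If two terms of a short exact sequence have finite regularity, the long exact sequence shows that the third does too. Hence $\im\alpha$, and then $\ker\alpha$, have finite regularity and are presented in finite degrees.
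\end{proof}

\subsection{$\FI^m$-modules}
Any improvement of Lemma \ref{torsion} improves the bound. For $\FI$ we can use the following result \cite[Corollary F]{CE}. Let $P$ be a torsion-free $\FI$-module generated in degree $\leqslant d$, and let $W\subseteq P$ be generated in degree $\leqslant r$. Then every morphism with source of size at least $\min\{d,r\}+r$ acts injectively on $P/W$.

\begin{corollary} \label{linear}
If an $\FI^m$-module $V$ is generated in degree $\leqslant d$ and related in degree $\leqslant r$, where $d,r\in\N$, then $\reg(V)\leqslant d+m(d+r)$.
\end{corollary}

\begin{proof}
Restrict $D^{\bfn}V$ to $\FI$ by fixing all coordinates except the $i$-th. Restriction is exact and takes $M(\bft)$ to a direct sum of copies of $M_i(t_i)$. The resulting $\FI$-module is thus generated in degree $\leqslant d$ and related in degree $\leqslant r$. Projective $\FI$-modules are torsion-free, so the result just quoted gives $(K_iD^{\bfn}V)_{\bfa}=0$ for $a_i\geqslant d+r$. Now apply Proposition \ref{descent} with $N=d+r$.
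\end{proof}

\begin{remark}
For $m=1$ this is weaker than \cite[Theorem A]{CE}, but growth of order $mr$ cannot be avoided. Let $k$ be a field, let $r\geqslant 1$, and let $U$ be the quotient of the $\FI$-module $M(0)$ by its part in degrees $\geqslant r$. Then $H_1(U)_r=k$. The outer tensor product $V$ of $m$ copies of $U$ is generated in degree $0$ and related in degree $\leqslant r$, and $H_m(V)_{(r,\ldots,r)}\neq 0$ by the K\"unneth formula. Hence $\reg(V)\geqslant m(r-1)$, while Corollary \ref{linear} gives $\reg(V)\leqslant mr$.
\end{remark}

\end{document}
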